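\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\lecW}{\leq^\ast_{\mathrm{W}}}
\newcommand{\lesW}{\leq_{\mathrm{sW}}}
\newcommand{\lecsW}{\leq^\ast_{\mathrm{sW}}}
\newcommand{\php}[2]{(#1\not\hookrightarrow #2)}
\newcommand{\mflim}{\mathsf{lim}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\mfP}{\mathsf{P}}
\newcommand{\mfQ}{\mathsf{Q}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Finite designs and jumps of finite problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dzhafarov and Goh characterized the existence of mutually orthogonal Latin
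squares, affine planes, and resolvable block designs by reductions to finite
pigeonhole problems, and showed that such a reduction exists exactly when there
is a Weihrauch reduction between the corresponding jumps. We give short,
self-contained proofs of these results. In particular, we prove the theorem on
jumps by minimizing the size of one finite set, with no use of jump inversion.
The argument applies to all finite problems, and also to continuous Weihrauch
reducibility.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A reduction between two problems translates questions in one direction and
answers in the other. When both translations are required to be uniformly
computable, one arrives at \emph{Weihrauch reducibility}, for which the survey
of Brattka, Gherardi, and Pauly \cite{bgp21} is a standard reference. Between
finite problems every translation is computable. Still, if answers must be
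translated without sight of the original question, then the existence of a
reduction can be a hard combinatorial matter.

Dzhafarov and Goh \cite{dg26} demonstrated this for the finite pigeonhole
principle. Their main result has two parts. The combinatorial part
\cite[Theorems 2.11, 2.12, 2.15]{dg26} matches several classical designs with
reductions between finite problems. The computability theoretic part
\cite[Theorem 3.4]{dg26}, which we call the \emph{lifting theorem}, matches
reductions between these finite problems with Weihrauch reductions between their
jumps. We prove both parts in full from the definitions.

The principal simplification is in the lifting theorem. The proof in
\cite[Section 4]{dg26}, the only earlier one we know of, rests on three general
results. A lemma of Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly
\cite[Lemma 5.1]{dghpp20} on finitely tolerant problems turns a Weihrauch
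reduction between the jumps into a strong one. The jump inversion theorem of
Brattka, H\"olzl, and Kuyper \cite[Theorem 11]{bhk17} (see also
\cite[Theorem 6.11]{bgp21}) then removes the jumps. The converse comes from the
monotonicity of the jump, due to Brattka, Gherardi, and Marcone
\cite[Proposition 5.6]{bgm12}. Our proof invokes none of the three. Its one
nontrivial step, Lemma \ref{lem:descent}, reads the finite reduction directly
off the given one. For the combinatorial part, where the original proofs are
already short, the gain is more modest: a sum of squares takes the place of
Tur\'an's theorem and the uniqueness of the Tur\'an graph, and affine planes are
treated without the theorem relating them to Latin squares.

Let us fix terminology, following \cite{dg26}. A number $n \geq 1$ also stands
for the set $\{0,\dots,n-1\}$, and finite objects are coded by numbers.

\begin{defn}
A \emph{problem} $\mfP$ assigns a nonempty set $\mfP(x)$ of \emph{solutions} to
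each member $x$ of a nonempty set $\dom(\mfP)$ of \emph{instances}. It is
\emph{finite} if $\dom(\mfP)$ and all the sets $\mfP(x)$ are finite subsets of
$\N$.
\end{defn}

\begin{defn}
Let $m > n \geq 2$ and $k \geq 1$.
\begin{enumerate}
	\item An instance of $\php{m}{n}$ is a function $f : m \to n$. A solution to
	$f$ is a two-element subset of $m$ on which $f$ is constant.
	\item An instance of $\id_k$ is a number $i < k$. Its only solution is $i$.
\end{enumerate}
\end{defn}

\begin{defn}\label{defn:reduction}
For finite problems $\mfP$ and $\mfQ$, we write $\mfP \leq \mfQ$ if there are a
\emph{forward map} $\varphi : \dom(\mfP) \to \dom(\mfQ)$ and a partial
\emph{backward map} $\psi$ from $\N$ to $\N$ such that $\psi(y)$ is defined and
lies in $\mfP(x)$ for all $x \in \dom(\mfP)$ and $y \in \mfQ(\varphi(x))$. We
write $\mfP < \mfQ$ if, in addition, $\mfQ \not\leq \mfP$.
\end{defn}

\section{Reductions from $\id_k$ to $\php{m}{n}$}\label{sec:designs}

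In this section we prove the combinatorial part. Call two functions $f$ and $g$
with the same domain \emph{orthogonal} if $v \mapsto (f(v),g(v))$ is injective.

\begin{lem}[{cf.\ \cite[Lemma 2.5]{dg26}}]\label{lem:orthogonal}
We have $\id_k \leq \php{m}{n}$ if and only if there are $k$ pairwise orthogonal
functions from an $m$-element set to $n$.
\end{lem}
\begin{proof}
A forward map is a list $f_0,\dots,f_{k-1} : m \to n$. A backward map for this
list must send each solution of $f_i$ to $i$. So one exists just when the
solution sets are pairwise disjoint, which is what orthogonality says.
\end{proof}

\subsection{When $m = n^2$}

A function $n \times n \to n$ is a \emph{Latin square of order $n$} if it is
injective on each row and each column, that is, if it is orthogonal to both
coordinate projections. Orthogonality of Latin squares in the usual sense is
orthogonality in the sense above. The next proof is the classical passage
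between Latin squares and orthogonal arrays (see \cite[Chapter III.3]{cd07}),
and is the same in substance as the one in \cite{dg26}.

\begin{thm}[{Dzhafarov and Goh \cite[Theorem 2.11]{dg26}}]\label{thm:latin}
Let $k \geq 1$ and $n \geq 2$. Then $\id_{k+2} \leq \php{n^2}{n}$ if and only if
there are $k$ mutually orthogonal Latin squares of order $n$.
\end{thm}
\begin{proof}
The $k$ squares and the two projections are $k+2$ pairwise orthogonal functions.
Conversely, let $f_0,\dots,f_{k+1} : n^2 \to n$ be pairwise orthogonal. The
injection $(f_0,f_1) : n^2 \to n \times n$ is a bijection. If we use it to
rename the points, then $f_0$ and $f_1$ become the projections, and so the other
$k$ functions become mutually orthogonal Latin squares.
\end{proof}

\noindent As addition modulo $n$ is a Latin square, $\id_3 \leq \php{n^2}{n}$.
By contrast, no two functions $n^2+1 \to n$ are orthogonal. Since restriction of
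functions gives $\php{n^2+1}{n} \leq \php{n^2}{n}$, we also recover the
separation $\php{n^2+1}{n} < \php{n^2}{n}$.

\subsection{When $m = qn$}

A $\mathrm{BIBD}(v,q,1)$ is a family of $q$-element subsets (\emph{blocks}) of a
set of $v$ points such that any two points lie in exactly one block. It is
\emph{resolvable}, or an $\mathrm{RBIBD}(v,q,1)$, if the blocks can be divided
into \emph{parallel classes}, each of which partitions the points.

Dzhafarov and Goh derive the following theorem from Tur\'an's theorem, and
remark that convexity could be used instead \cite[Lemma 2.7]{dg26}. We use the
familiar variance count, applied to all the fibers at once. In the language of
codes, the underlying correspondence goes back to Semakov and Zinov'ev
\cite{sz68}.

\begin{thm}[{Dzhafarov and Goh \cite[Theorem 2.15]{dg26}}]\label{thm:rbibd}
Let $q,n \geq 2$ be such that $k = (qn-1)/(q-1)$ is an integer. Then
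$\id_k \leq \php{qn}{n}$ if and only if an $\mathrm{RBIBD}(qn,q,1)$ exists.
\end{thm}
\begin{proof}
In an $\mathrm{RBIBD}(qn,q,1)$, the blocks through a point split the other
$qn-1$ points into sets of size $q-1$. So there are $k$ parallel classes, each
with $n$ blocks. Each class is the set of fibers of a function to $n$, and these
functions are pairwise orthogonal because no two points share two blocks.

Conversely, take $k$ pairwise orthogonal functions $qn \to n$, and let
$b_1,\dots,b_{kn}$ be the sizes of all their fibers, empty ones included. Then
$\sum_j b_j = kqn$. Two distinct points lie together in at most one fiber, so
\begin{equation}\label{eq:pairs}
	\sum_j b_j(b_j-1) \leq qn(qn-1) = kqn(q-1).
\end{equation}
Adding these gives $\sum_j b_j^2 \leq kq^2n$, and therefore
\[
	\sum_j (b_j-q)^2 = \sum_j b_j^2 - kq^2n \leq 0.
\]
Thus every fiber has size $q$. Equality then holds in \eqref{eq:pairs}, so any
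two points lie in exactly one fiber. The fibers form an
$\mathrm{RBIBD}(qn,q,1)$, with one parallel class for each function.
\end{proof}

An \emph{affine plane of order $n$} is a $\mathrm{BIBD}(n^2,n,1)$. It is always
resolvable. Indeed, of the $n+1$ blocks through a point outside a block $B$,
exactly $n$ meet $B$, so exactly one misses it. Hence being equal or disjoint is
an equivalence relation on blocks, and each of its classes partitions the
points. The case $q = n$ of Theorem \ref{thm:rbibd} therefore reads as follows.

\begin{cor}[{Dzhafarov and Goh \cite[Theorem 2.12]{dg26}}]\label{cor:affine}
For $n \geq 2$, an affine plane of order $n$ exists if and only if
$\id_{n+1} \leq \php{n^2}{n}$.
\end{cor}

\section{Jumps of finite problems}\label{sec:jumps}

We now allow an instance to be revised finitely often before it settles.

\begin{defn}\label{defn:jump}
Let $\mfP$ be a problem whose instances and solutions are numbers. An instance
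of its \emph{jump} $\mfP'$ is an eventually constant sequence $p$ of
$\mfP$-instances, and $\mfP'(p) = \mfP(\lim p)$. We write $\mflim_k$ for
$\id_k'$.
\end{defn}

\noindent A sequence of functions $m \to n$ converges pointwise just when it is
eventually constant, so $\php{m}{n}'$ and $\mflim_k$ are the problems of
\cite[Definitions 3.1 and 3.2]{dg26}.

To compare jumps we need \emph{functionals}, meaning partial maps with arguments
and values in $\N^\N$. When a number $x$ is an argument or a value of a
functional, it is represented by the constant sequence $x^\N$. A functional is
\emph{continuous} if, on its domain, each entry of the output is determined by a
finite initial segment of the input. Every computable (Turing) functional is
continuous.

\begin{defn}
We write $\mfP \leW \mfQ$ if there are computable functionals $\Phi$ and $\Psi$
such that, for each $p \in \dom(\mfP)$,
\[
	\Phi(p) \in \dom(\mfQ)
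	\qquad\text{and}\qquad
	\Psi(p,y) \in \mfP(p) \text{ for all } y \in \mfQ(\Phi(p)).
\]
If $\Psi$ can be taken to be a functional of $y$ alone, we write
$\mfP \lesW \mfQ$. These are \emph{Weihrauch} and \emph{strong Weihrauch}
reducibility. Asking only that $\Phi$ and $\Psi$ be continuous gives $\lecW$ and
$\lecsW$, respectively.
\end{defn}

Here is the lifting theorem, which we prove in Section \ref{sec:lifting}.

\begin{thm}\label{thm:lifting}
For all finite problems $\mfP$ and $\mfQ$, the following are equivalent:
\begin{enumerate}
	\item $\mfP \leq \mfQ$;
	\item $\mfP \lesW \mfQ$;
	\item $\mfP \lecsW \mfQ$;
	\item $\mfP' \lesW \mfQ'$;
	\item $\mfP' \lecsW \mfQ'$;
	\item $\mfP' \leW \mfQ'$;
	\item $\mfP' \lecW \mfQ'$.
\end{enumerate}
\end{thm}

With $\mfP = \id_k$ and $\mfQ = \php{m}{n}$, items (1)--(6) are the six
conditions of \cite[Theorem 3.4]{dg26}. With $\mfP = \php{m_0}{n_0}$ and
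$\mfQ = \php{m_1}{n_1}$, the equivalence of (1) and (6) is the remaining
assertion of that theorem. Item (7) does not appear in its statement.

\section{Lifting and recovering reductions}\label{sec:lifting}

The content of Theorem \ref{thm:lifting} is that (7) implies (1). To prove this,
we fix an initial segment $\sigma$ beyond which the backward functional no
longer depends on the instance. That device is not new: it is the idea behind
\cite[Lemma 5.1]{dghpp20}, it is akin to the locking sequences of Blum and Blum
\cite{bb75}, and related steps occur in \cite[Theorems 3.6 and 3.17]{dg26}. Our
observation is that nothing more is needed. Jump inversion serves to produce a
\emph{continuous} forward map, whereas for a finite problem any forward map will
do, and one is obtained by following $\sigma$ with a constant sequence.

We write $\preceq$ for the initial segment relation, and $\sigma x^\N$ for the
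string $\sigma$ followed by $x,x,x,\dots$.

\begin{lem}\label{lem:descent}
If $\mfP$ and $\mfQ$ are finite and $\mfP' \lecW \mfQ'$, then $\mfP \leq \mfQ$.
\end{lem}
\begin{proof}
Let $\Phi$ and $\Psi$ witness $\mfP' \lecW \mfQ'$. For each finite string
$\sigma$ of $\mfP$-instances, put
\[
	R_\sigma = \{ (y,\Psi(p,y)) :
	\sigma \preceq p \in \dom(\mfP'),\ y \in \mfQ(\lim \Phi(p)) \}.
\]
This set is finite, since it pairs $\mfQ$-solutions with $\mfP$-solutions, and
it can only shrink when $\sigma$ is extended. Choose $\sigma$ with $|R_\sigma|$
least. Then $R_\tau = R_\sigma$ whenever $\sigma \preceq \tau$.

Suppose $(y,z) \in R_\sigma$, as witnessed by $p$. By continuity of $\Psi$ at
$(p,y)$, there is a finite $\tau$ with $\sigma \preceq \tau \preceq p$ such that
$z$ is the only number paired with $y$ in $R_\tau$. Since $R_\tau = R_\sigma$,
this shows that $R_\sigma$ is the graph of a partial function $\psi$.

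For $x \in \dom(\mfP)$, let $\varphi(x) = \lim \Phi(\sigma x^\N)$, which is a
$\mfQ$-instance. If $y \in \mfQ(\varphi(x))$, then
\[
	\psi(y) = \Psi(\sigma x^\N,y) \in \mfP'(\sigma x^\N) = \mfP(x).
\]
So $\varphi$ and $\psi$ witness $\mfP \leq \mfQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Items (1), (2), and (3) say the same thing, because maps between finite sets of
numbers are computable. If $\varphi$ and $\psi$ witness (1), then
$p \mapsto \varphi \circ p$ and $\psi$ witness (4), since
$\lim (\varphi \circ p) = \varphi(\lim p)$. By definition, (4) implies (5) and
(6), and each of these implies (7). Lemma \ref{lem:descent} leads from (7) back
to (1).
\end{proof}

\section{Additional remarks}

Combining Theorem \ref{thm:lifting} with Section \ref{sec:designs} expresses
each of the existence questions directly in terms of jumps.

\begin{cor}
Let $k \geq 1$ and $q,n \geq 2$, and let $\leq_r$ be any of $\lesW$, $\lecsW$,
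$\leW$, and $\lecW$.
\begin{enumerate}
	\item There are $k$ mutually orthogonal Latin squares of order $n$ if and
	only if $\mflim_{k+2} \leq_r \php{n^2}{n}'$.
	\item There is an affine plane of order $n$ if and only if
	$\mflim_{n+1} \leq_r \php{n^2}{n}'$.
	\item If $k(q-1) = qn-1$, then there is an $\mathrm{RBIBD}(qn,q,1)$ if and
	only if $\mflim_k \leq_r \php{qn}{n}'$.
\end{enumerate}
\end{cor}

The general definition of the jump (see \cite[Definition 4.1]{dg26}) admits any
sequence of elements of $\N^\N$ converging to an instance, whether or not its
terms are instances. For a finite problem this makes no difference. Given such a
sequence, keep the first entry of each term, and replace every entry that is not
an instance by one fixed instance. This computably produces a sequence as in
Definition \ref{defn:jump} with the same limit. So the two jumps are strongly
Weihrauch equivalent, and Theorem \ref{thm:lifting} holds for either.

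Finally, we examine the hypotheses of Lemma \ref{lem:descent}. Its proof never
used the continuity of $\Phi$, so the forward functional in (7) may be
completely arbitrary. The finiteness of $\mfQ$, on the other hand, cannot be
dropped.

\begin{prop}
There is a problem $\mfQ$ with instances and solutions in $\N$ such that
$\mflim_2 \leW \mfQ'$ but $\id_2 \not\lecsW \mfQ$.
\end{prop}
\begin{proof}
Let $\mfQ(x) = \{y : y \geq x\}$ for all $x \in \N$. Any two instances share a
solution, so $\id_2 \not\lecsW \mfQ$. Given a $\mflim_2$-instance $p$, let
$\Phi(p)(s)$ be the least $t \leq s$ such that $p$ is constant on $[t,s]$. Then
$\Phi(p)$ converges to the first position from which $p$ is constant. Hence
$\Psi(p,y) = p(y)$ equals $\lim p$ for every $y \in \mfQ'(\Phi(p))$.
\end{proof}

\end{document}
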